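\documentclass[12pt]{amsart}
\usepackage{amsmath,amstext,amsfonts,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\va}{\varepsilon}
\newcommand{\A}{{\mathbb A}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Kissing number and maximal index two]
{On the kissing number of lattices of maximal index two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, perfection, kissing number}

\begin{abstract}
An $n$-dimensional lattice has maximal index two if $2$ is the largest index
of a sublattice generated by $n$ independent minimal vectors. We prove
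Martinet's conjecture that such a lattice, if it is perfect and generated by
its minimal vectors, has dimension at most $7$. We also find the largest number
of pairs of minimal vectors of a lattice of maximal index two generated by
these vectors. It is $\frac{n(n-1)}2+\max(10,n-1)$ for all $n\ge5$, and it
drops to $3n-1$ for lattices of length $n\ge7$.
\end{abstract}
\maketitle

\section{Introduction}

Any $n$ independent minimal vectors of the root lattice $\A_n$ form a basis of
it. By a theorem of Korkine and Zolotareff \cite{KZ}, $\A_n$ is up to
similarity the only well rounded lattice with this property whose number $s$ of
pairs of minimal vectors reaches $\frac{n(n+1)}2$, as it must for a perfect
lattice. This paper deals with the next case.

Let $L$ be a well rounded lattice in a Euclidean space $E$ of dimension $n$.
Following Martinet \cite{M1}, we call \emph{maximal index} of $L$ the largest
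index of a sublattice generated by $n$ independent minimal vectors. When it
equals $2$, some non-empty set of independent minimal vectors has its sum in
$2L$. The least size $\ell$ of such a set is the \emph{length} of $L$.

The classification of perfect lattices (\cite{CS1}, \cite{DSV}) yields six
lattices of maximal index $2$ in dimensions $n\le7$: $\D_4$ and $\D_5$, of
length $4$, and $P_5^2$, $P_6^5$, $P_6^6$, $P_7^{32}$, of length $5$. Batut and
Martinet checked by computer that it yields none for $n=8$ (see \cite{B},
\cite{M2}). Martinet conjectured in \cite{M1} that \emph{no perfect lattice of
maximal index $2$ and dimension $n\ge8$ is generated by its minimal vectors}.

Berg\'e \cite{B} settled the case $\ell=n$. She proved that
$s<\frac{n(n+1)}2$ if $\ell=n\ge6$, by means of a bound for $s$ asymptotic to
$2n^2/9$. For arbitrary length, the work of Lee, Paat, Stallknecht and Xu on
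bimodular matrices (\cite{LPSX}; see also Oxley and Walsh \cite{OW}) gives
$s\le\frac{n(n+1)}2+n-1$ for $n\ge6$, which does not exclude perfection.

We prove the conjecture for all lengths, without using a computer or any
classification of perfect lattices.

\begin{theorem}\label{thperf}
A perfect lattice of maximal index $2$ which is generated by its minimal
vectors has dimension $n\le7$. More precisely, the perfect lattices of maximal
index $2$ and dimension $n\ge8$ are, up to similarity, the lattices
$$\A_n\cup\Big(\A_n+\frac{r_1+\dots+r_m}2\Big),\qquad 5\le m\le\frac{n+1}2,$$
where the $r_i$ are pairwise orthogonal roots. Their minimal vectors are those
of $\A_n$.
\end{theorem}

We also determine what becomes of Berg\'e's inequality when the hypothesis
$\ell=n$ is removed.

\begin{theorem}\label{thkiss}
Let $L$ be a lattice of dimension $n\ge5$ and maximal index $2$, generated by
its minimal vectors. Then
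$$s\le\frac{n(n-1)}2+\max(10,n-1),$$
and this bound is attained for every $n\ge5$. Moreover $s<\frac{n(n+1)}2$ in
each of the following cases: $\ell\ge6$; $\ell=5$ and $n\ge8$; $n\ge11$.
\end{theorem}

Finally, when $\ell=n$ the optimal bound is linear.

\begin{theorem}\label{thlin}
The largest value of $s$ for a lattice of dimension $n$, maximal index $2$ and
length $n$ is $18$ if $n=6$, and $3n-1$ if $n\ge7$.
\end{theorem}

We project $L$ along an $\ell$-dimensional section and count the minimal
vectors above each point of the image. Projection along a single vector was
used by Heller \cite{H} and in \cite{LPSX}, where one also finds a shortest
relation modulo $2$ and a bound on circuits similar to our inequality
\eqref{eqcirc}. From \cite{B} we take the description of half-integral vectors
by sets of indices, and Lemma~\ref{lemH}.

\section{Notation}

In Sections 2 to 7, $L$ has dimension $n$, minimum $1$, maximal index $2$ and
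length $\ell$, and $S$ is its set of minimal vectors. Any independent set
$Y\subset S$ can be completed to $n$ independent minimal vectors, so that
$\Z Y$ has index at most $2$ in $L\cap{\mathbb R}Y$.

We fix independent vectors $e_1,\dots,e_\ell\in S$ such that
$$e=\frac{e_1+\dots+e_\ell}2\in L,$$
and we shall freely permute and negate them. Let $F$ be their span,
$\Lambda=L\cap F$ and $k=n-\ell$. The coordinates of $v\in F$ on the $e_i$ are
written $v_i$. Then $\Lambda=\Z^\ell\cup(e+\Z^\ell)$, and we speak accordingly
of \emph{integral} and \emph{half-integral} vectors. Let $T$ be the set of
half-integral minimal vectors, and $t=|T|/2$. The vectors $\frac12\sum\pm e_i$
have average norm $\ell/4$. Hence $\ell\ge4$, and if $\ell=4$ they are all
minimal, the $e_i$ are orthogonal and $\Lambda$ is similar to $\D_4$.

\medskip

We call \emph{edges} the pairs $\pm\bar x$, where $\bar x$ is the image in
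$\bar L=L/\Lambda$ of some $x\in S\sm\Lambda$. Since $[\Lambda:\Z^\ell]=2$, any
$k$ independent edges form a basis of $\bar L$. Heller's theorem \cite{H} says
that such a system has at most $\binom{k+1}2$ elements, with equality only if
it consists of the differences of the vertices of a simplex. We write the
number of edges as
$$\binom{k+1}2-\mu,\qquad\mu\ge0.$$
When $\mu=0$ we identify the edges with the edges $[ab]$ of the complete graph
on $\{0,1,\dots,k\}$.

A \emph{circuit} is a minimal dependent set of edges, and a \emph{triangle} is
a circuit with three elements. A circuit has at least three elements, and they
add to $0$ when suitably oriented. We use the following standard facts (see
\cite{O}). The edges form a regular matroid. Hence their circuits are the same
in $\bar L$ and in $\bar L/2\bar L$, and in this last space they contain
neither the seven non-zero vectors of a $3$-dimensional subspace, nor seven
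points of a $3$-dimensional affine subspace avoiding $0$ (the Fano matroid and
its dual). Any set $\cN$ of edges splits into \emph{components}, whose ranks
add to $\rk\cN$; two distinct edges are in the same component if and only if
they lie on a circuit of $\cN$. An edge which lies on no circuit of $\cN$ is
\emph{isolated} in $\cN$.

\medskip

The \emph{fibre} $P_\alpha$ of an oriented edge $\alpha$ is the set of minimal
vectors above it. A \emph{difference} of $\alpha$ is a vector $x-y$ with
$x,y\in P_\alpha$. A \emph{gain} of a circuit, oriented so that its sum is
$0$, is a sum of one vector from each of its fibres. Differences and gains lie
in $\Lambda$.

A fibre consists of one or two \emph{classes} modulo $\Z^\ell$, and we call the
edge \emph{pure} or \emph{mixed} accordingly. The \emph{support} of a class is
the set of indices $i$ such that $(x-y)_i\ne0$ for some $x,y$ in the class. Let
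$J_\alpha$ be the union of the supports of $\alpha$. The \emph{weight}
$w_i(\alpha)$ is the largest $i$-th coordinate of a difference of $\alpha$, and
the weight of a set of edges is the sum of their weights. We put
$$\cM=\{\text{mixed edges}\},\qquad\cG_i=\{\alpha\mid i\in J_\alpha\},\qquad
\cN_i=\cG_i\cup\cM.$$

Section 3 bounds $t$, and Section 4 describes the fibres. Sections 5 to 7 treat
in turn the lengths $\ell\ge6$, $\ell=5$ and $\ell=4$. Section 8 completes the
proofs and contains the extremal examples.

\section{Minimal vectors of the section $\Lambda$}

\subsection{Two constraints}
The first one expresses the hypothesis on the index.

\begin{lemma}\label{lemminor}
Let $Y$ be a set of minimal vectors with independent images in $\bar L$.
Consider vectors of $\Lambda$, each congruent modulo $\Z Y$ to a minimal
vector. Then every minor of the matrix of their coordinates is at most $1$ in
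absolute value.
\end{lemma}

\begin{proof}
Let $\Delta\ne0$ be a minor, taken on a set $R$ of indices. The corresponding
minimal vectors, the set $Y$ and the $e_i$, $i\notin R$, are independent, and
they generate a subgroup of index $2|\Delta|$ in $\Lambda\oplus\Z Y$.
\end{proof}

Thus we may put in one matrix vectors of $T$, differences $x-y$ with a fixed
$y$ for each of several edges, and one gain for each of several circuits,
\emph{provided that the spans of these edges and circuits are in direct sum}.
Whenever we exhibit a minor $2$ or $\frac32$, it is this lemma that is
contradicted.

In particular $T\subset\{\pm\frac12\}^\ell$, and differences, gains and
minimal vectors of $\Lambda$ have their coordinates in $[-1,1]$. If $x\in S$ is
integral, then $x$ and the $e_i$ with $x_i=0$ are independent and have their
sum in $2L$. By the definition of $\ell$, $x$ is one of the $\pm e_i$. Hence
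$\Lambda$ has $\ell+t$ pairs of minimal vectors (compare \cite{M1},
Proposition 2.1).

Four vectors of $\{\pm\frac12\}^\ell$ form a \emph{Hadamard quadruple} on a set
$R$ of four indices if their coordinates on $R$ form an orthogonal matrix. The
product of their four $i$-th coordinates then has the same sign for all
$i\in R$. The next lemma is Lemma 3.2 of \cite{B}, in a form invariant under
sign changes.

\begin{lemma}\label{lemH}
The set $T$ has the following property.

{\rm(H)} For a Hadamard quadruple on $R$, the product of the $i$-th coordinates
has one sign for $i\in R$ and the opposite sign for all $i\notin R$.
\end{lemma}

\begin{proof}
Negating one vector if need be, we may assume that the set $O$ of indices where
the product is negative contains $R$. The sum of the four vectors has odd
coordinates on $O$ and even ones elsewhere. So these vectors and the $e_i$,
$i\notin O$, which are independent, have their sum in $2L$. Hence
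$4+\ell-|O|\ge\ell$, i.e. $O=R$.
\end{proof}

\subsection{A linear bound}
We identify a vector of $\{\pm\frac12\}^\ell$ with its set of minus signs, and
write $A+i$ for $A\cup\{i\}$. Negating some $e_i$ amounts to a
\emph{translation} $A\mapsto A\triangle K$. A \emph{face} with directions
$\{i,j\}$ is a translate of $\{\emptyset,\{i\},\{j\},\{i,j\}\}$. Four sets,
each having a \emph{private} index (one which lies in none of the other three),
form a Hadamard quadruple. Thus (H) implies:

\smallskip
(H$'$) \emph{If each of four members has a private index, each has only one.}

\begin{prop}\label{propT}
Let $\cF$ be a family of $2t$ subsets of $\{1,\dots,\ell\}$, closed under
complementation and satisfying {\rm(H)}. Then $t\le2\ell$. If $t=2\ell$, then:

{\rm(i)} $\ell\in\{4,5,6\}$, and every member belongs to a Hadamard quadruple
of $\cF$;

{\rm(ii)} if $\ell=5$, $\cF$ is a translate of the family of all sets of size
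$2$ or $3$;

{\rm(iii)} if $\ell=6$, there is an index $i$ such that, for every $j\ne i$,
some face with directions $\{i,j\}$ contains at least three members.
\end{prop}

[{\small In case (ii), all sign patterns occur on any three indices, and there
is a Hadamard quadruple on any four.}]

\begin{proof}
For $\ell\le4$ everything follows from $t\le2^{\ell-1}$. We argue by induction,
and suppose $\ell\ge5$ and $t\ge2\ell$.

\smallskip
{\sl Case 1: $\cF$ contains a face}, say
$Q=\{\emptyset,\{1\},\{2\},\{1,2\}\}$. Put $U=\{3,\dots,\ell\}$, $m=\ell-2$,
$$Z_0=\{A\subset U\mid A\in\cF\},\qquad Z_1=\{A\subset U\mid A+1\in\cF\}.$$
Then $t=|Z_0|+|Z_1|$. Both families contain $\emptyset$ and $U$, and the
translation by $\{1\}$ exchanges them. By (H$'$), applied with $\{1\}$ and
$\{2\}$, two members of $Z_0$ are either nested or of the form $K+i$, $K+j$.
We claim:

\smallskip
$(*)$ \emph{If $K+i$ and $K+j$ are two such members of $Z_0$, then every
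$A\in Z_1\sm\{\emptyset,U\}$ contains exactly one of $i,j$.}
\smallskip

Suppose that $A\in Z_1$ contains neither. Translating $K+i$, $K+j$, $\{2\}$,
$A+1$ by $K$, we get $\{i\}$, $\{j\}$, $K+2$, $(A\triangle K)+1$, and (H$'$)
gives $A=\emptyset$. If $A$ contains both, the members $\{1\}$ and
$(U\sm A)+2$ give $A=U$ in the same way. This proves $(*)$.

Divide $Z_0$ and $Z_1$ into $m+1$ levels according to cardinality. If a level
has $a\ge2$ members, their union minus their intersection has $a$ elements.
These sets are disjoint for distinct levels of the same family, since members
of distinct levels are nested. Hence $|Z_0|\le(m+1)+(m-1)$. Three members of a
level of $Z_0$ have as symmetric differences the three pairs in a set of three
indices. By $(*)$ they would force $|Z_1|=2$, and $t\le2m+2<2\ell$. So all
levels of $Z_0$, and likewise of $Z_1$, have at most two members.

Let $b_0,b_1$ be the numbers of levels with two members. By $(*)$, the members
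of $Z_1\sm\{\emptyset,U\}$ have size between $b_0$ and $m-b_0$. Thus $Z_1$ has
at least $2(b_0-1)$ empty levels, and symmetrically. Therefore
$$t\le2(m+1)+\sum_{a=0,1}\big(b_a-2\max(b_a-1,0)\big)\le2m+4=2\ell.$$
Equality must hold, so $b_0=b_1=1$ and no level is empty.

It follows that $Z_0$ and $Z_1$ provide two more faces $Q',Q''\subset\cF$, with
directions $\{i,j\}$ and $\{i',j'\}$ say. As $m\ge3$, $(*)$ applies to at least
three vertices of each, so these two pairs are disjoint. In particular
$\ell\ge6$. Let $\pi(A),\pi'(A),\pi''(A)$ be the sizes modulo $2$ of the
intersections of $A$ with $\{1,2\},\{i,j\},\{i',j'\}$. We have
$$\pi'(Q)=\pi''(Q)=\pi(Q')=0,\qquad\pi''(Q')=\pi(Q'')=\pi'(Q'')=1.$$
Suppose that neither $A\in\cF$ nor its complement lies in $Q\cup Q'\cup Q''$.
By $(*)$, $\pi(A)\ne\pi(Q')$ implies $\pi'(A)\ne\pi'(Q)$. In this form $(*)$ is
invariant under translation, so it holds for any ordered pair of our three
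faces. Hence $\pi(A)+\pi'(A)=\pi(Q')+\pi'(Q)=0$, and similarly
$\pi(A)+\pi''(A)=1$ and $\pi'(A)+\pi''(A)=0$. Adding, we get $0=1$. Thus
$t\le12$ and $\ell=6$.

Two opposite vertices of $Q$ form a Hadamard quadruple with the double level of
$Z_0$, and the other two with that of $Z_1$. Since $Q$ was any face of $\cF$,
this proves (i). The members of $Z_1$ of sizes $1$ and $3$ are nested, so by
$(*)$ they are, say, $\{i\}$ and $U\sm\{j\}$; the same holds in $Z_0$ with
$i',j'$. Thus $\{1,i\}$, $\{2,j\}$, $\{i'\}$, $\{1,2,j'\}$ are members, and
(iii) holds for the index~$1$.

\smallskip
{\sl Case 2: $\cF$ contains no face.} Call \emph{$r$-pair} two members which
differ only at the index $r$, and let $2d_r$ be the number of $r$-pairs.
Deleting the index $r$, we obtain a family of $2(t-d_r)$ sets which satisfies
(H). By (H), a member of a Hadamard quadruple of this family has only one
preimage in $\cF$. So $t-d_r=2(\ell-1)$ would imply $d_r=0$ by (i), contrary to
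$t\ge2\ell$. Hence
$$d_r\ge t-2\ell+3\ge3\quad\text{for all }r.$$
Then $\sum d_r>t$, so some member lies in at least three pairs. We may assume
that $\emptyset,\{1\},\{2\},\{3\}\in\cF$.

Put $U=\{4,\dots,\ell\}$ and $Y_a=\{A\subset U\mid A+a\in\cF\}$ for $a=1,2,3$.
By (H$'$), a member disjoint from three singletons of $\cF$ has at most one
element. Up to complementation, the members are thus $\emptyset$, some
singletons of $U$, and the $A+a$ with $A\in Y_a$. For the same reason, if
$r\in U$ and $\{r\}\in\cF$, then $r$ lies in all non-empty members of the
$Y_a$. Two such indices $r$ would have $d_r=1$, so there is at most one.

Each $Y_a$ contains at most one $r$-pair. Indeed, let $A,A+r,B,B+r\in Y_a$,
with $r\notin A\cup B$ and $B\not\subset A$. Then (H$'$), applied to $A+a+r$,
$B+a$ and two of $\{1\},\{2\},\{3\}$, gives $B=A+i$ for some $i$, and $\cF$
contains a face.

Now let $r\in U$ with $\{r\}\notin\cF$. Then $d_r=3$, so $t=2\ell$ and each
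$Y_a$ contains an $r$-pair. Take $A_a\in Y_a$ containing $r$, for $a=1,2,3$.
The set $\emptyset$ and the $A_a+a$ form a Hadamard quadruple on $\{1,2,3,r\}$,
so every other index lies in an even number of the $A_a$. Thus two of the $A_a$
determine the third, and each $Y_a$ has only one member containing $r$. Also no
index other than $r$ lies in all the $A_a$, so no singleton of $U$ is a member.
What precedes therefore holds for all $r\in U$. The members of $Y_a$ are then
pairwise disjoint, and its $r$-pair is $\emptyset,\{r\}$. So
$2\ell=t=1+3(\ell-2)$, i.e. $\ell=5$. Translating by $\{4,5\}$ we obtain (ii),
which implies (i).
\end{proof}

\section{Properties of the fibres}

\subsection{The shape of a class}

\begin{lemma}\label{lemshape}
After negating some $e_i$, a class with support $A$ has one of the forms
$$\{x\}\cup\{x+e_i\mid i\in A\},\qquad\{x+e_i\mid i\in A\}\quad(|A|\ge2),$$
$$\{x,\,x+e_i,\,x+e_j,\,x+e_i+e_j\}\quad(A=\{i,j\}).$$
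If the edge is mixed and $y$ lies in the other class, then $(y-x)_i=\frac12$
for all $i\in A$. In particular the two supports are disjoint.
\end{lemma}

\begin{proof}
The class is a translate of a subset of the cube $\{0,1\}^\ell$. If $x\ne x'$
belong to it, then $x$, $x'$ and the $e_i$ with $(x-x')_i=0$ are independent
and have their sum in $2L$. So $x$ and $x'$ differ in at most two coordinates.
A subset of the cube of Hamming diameter at most $2$ lies in a ball of
radius~$1$, or is a face, or is equivalent to
$\{0,e_1+e_2,e_1+e_3,e_2+e_3\}$. The last set gives a minor $2$. The second
assertion holds because half-integral differences have coordinates
$\pm\frac12$.
\end{proof}

Classes of the second form are called \emph{hollow}. For the other two forms we
call $x$ a \emph{centre}. A subset of size $2$ (resp. $3$) of a support of
$\alpha$ is a \emph{link} (resp. a \emph{triple}) \emph{carried} by $\alpha$.
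If $\alpha$ carries $\{i,j\}$, one of $e_i\pm e_j$ is a difference of $\alpha$.
The support of a class of the third form is called a \emph{square}; then both
are differences. Let $q_\alpha$ be the number of squares of $\alpha$, and put
$$q=\sum_\alpha q_\alpha,\qquad f(\alpha)=|P_\alpha|-1-q_\alpha,\qquad
\eta=\sum_\alpha f(\alpha)-\ell k.$$
From $s=\ell+t+\sum|P_\alpha|$ we obtain
\begin{equation}\label{eqs}
s-\frac{n(n+1)}2=t+q+\eta-\binom\ell2-\mu.
\end{equation}
Let $o(\alpha)$ be the number of hollow classes of $\alpha$, and
$z(\alpha)=\ell-|J_\alpha|$. Then $f(\alpha)=|J_\alpha|-o(\alpha)$ if $\alpha$
is pure, and $f(\alpha)=|J_\alpha|+1-o(\alpha)$ if $\alpha$ is mixed. Thus
\begin{equation}\label{eqf}
\ell k+\eta\le\sum_i|\cG_i|+|\cM|.
\end{equation}
We say that $\alpha$ is \emph{large} if it is mixed, $o(\alpha)=0$ and
$z(\alpha)\le1$.

\subsection{Weights and circuits}
The weight $w_i$ equals $1$ on $\cG_i$, $\frac12$ on $\cM\sm\cG_i$, and $0$
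outside $\cN_i$. The weight $w_i(C)$ of a circuit is the difference between the
largest and the smallest $i$-th coordinate of its gains. Hence
\begin{equation}\label{eqcirc}
w_i(C)\le2,
\end{equation}
and in case of equality these extreme values are $1$ and $-1$. In particular
$\cG_i$ is independent, and $|\cG_i|\le k$.

\begin{lemma}\label{lemcirc}
{\rm(i)} If $\alpha,\beta$ lie on a circuit and $i,j\in J_\alpha\cap J_\beta$,
then $\{i,j\}$ is carried by both edges or by neither.

{\rm(ii)} If $\alpha$ is the only mixed edge of a circuit $C$, the indices
$i\in J_\alpha$ with $w_i(C)=2$ all lie in the same support of $\alpha$.

{\rm(iii)} If $\mu=0$, $|\cG_i|\ge2$ and $|\cN_i|\ge3$, then $\cN_i$ is a star,
i.e. its edges have a common vertex.
\end{lemma}

\begin{proof}
If a circuit has two edges in $\cG_i$, its other edges are pure. It has a gain
with $i$-th coordinate $1$, which is integral. So the gains are integral when
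we choose, in these two fibres, the classes whose supports contain $i$.
Changing the class in exactly one fibre makes the gain half-integral, whence
(i) and (ii). In a complete graph, three edges with no common vertex lie on a
circuit. So by \eqref{eqcirc} two edges of $\cG_i$ and any third edge of
$\cN_i$ have a common vertex, whence (iii).
\end{proof}

\begin{lemma}\label{lemweight}
We have $w_i(\cN)\le\rk\cN$ for every set $\cN$ of edges. A component of
$\cN_i$ contains at most one edge of $\cG_i$.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{eqcirc}. For the first we use
induction on $|\cN|$. We may assume that $\cN\subset\cN_i$, that $\cN$ has a
single component, and that $|\cN|>1$. We compute modulo $2\bar L$.

Suppose that some $g\in\cN$ lies on no circuit of $\cN$ other than triangles.
If there is an edge of weight $1$, it has this property and we take it for $g$.
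Then $\cN$ consists of $g$ and of $m$ pairs $\{x,x+g\}$. These pairs are
independent modulo $g$. Otherwise a minimal dependence would involve at least
three of them, and choosing representatives with sum $g$ we would get a longer
circuit through $g$. So $\rk\cN=m+1\ge w_i(\cN)$.

In the remaining case all weights are $\frac12$, circuits have at most four
elements, and there is a circuit $D=\{d_1,d_2,d_3,d_4\}$. Its span $V$ contains
at most six edges, and every non-zero vector of $V$ is a sum of two or three
elements of $D$. Let $x_1,\dots,x_r\in\cN\sm V$ be minimally dependent modulo
$V$, with non-zero sum. They form a circuit together with two or three elements
of $D$. Hence $r=2$, and $x_1+x_2$ is a sum of two elements of $D$.

A non-zero coset of $V$ thus contains at most two edges of $\cN$, since $D$ and
$x$, $x+d_1+d_2$, $x+d_1+d_3$ are seven points of an affine $3$-space. Let $a$
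be the number of cosets with two edges, and $\cN'$ the set of edges outside $V$
which are alone in their coset. A minimal dependence modulo $V$ between edges
of distinct non-zero cosets has $r\ge3$, so its sum is $0$ for every choice of
the edges in these cosets. It therefore involves only $\cN'$, and it is a
circuit. Hence $\rk\cN=3+a+\rk\cN'$, and by induction
$|\cN|\le6+2a+2\rk\cN'=2\rk\cN$.
\end{proof}

For a mixed edge $\alpha$, let $y(\alpha)$ be the number of indices
$i\notin J_\alpha$ such that $\alpha$ is isolated in $\cN_i$. The inequality
$w_i(\cN_i)\le k$ remains true if the isolated edges are all given weight $1$.
Summing over $i$, we get
\begin{equation}\label{eqeta}
\eta\le\sum_{\alpha\in\cM}c(\alpha),\qquad\text{where}\quad
c(\alpha)=1-o(\alpha)-\frac{z(\alpha)+y(\alpha)}2.
\end{equation}
In particular \emph{$\eta$ is at most the number of large edges}.

\subsection{Links}

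\begin{lemma}\label{lemlink}
{\rm(i)} The vectors $e_i+e_j$ and $e_i-e_j$ cannot be differences of two
distinct edges. In particular a square is carried by only one edge.

{\rm(ii)} Let $e_i-e_j$ and $e_i-e_m$ $(j\ne m)$ be differences of edges
$\alpha$ and $\beta$, possibly equal. Let $h$ be a vector of $T$, or a
half-integral difference of an edge other than $\alpha,\beta$. Then
$h_i,h_j,h_m$ are not all equal.

{\rm(iii)} A triple carried by a large edge is carried by no other edge.

{\rm(iv)} If a square meets another link $\{i,m\}$, then $h_ih_m$ is constant
on $T$. If a square meets a triple, then $t\le2^{\ell-3}$.

{\rm(v)} If $t\ge1$, the squares are pairwise disjoint. If $\cM\ne\emptyset$,
then $q\le2+\ell/2$.
\end{lemma}

\begin{proof}
If (i) failed we would get a minor $2$, and if (ii) failed a minor $\frac32$.
Let us check that Lemma \ref{lemminor} applies in (ii). If $\alpha=\beta$, the
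two differences have a common end by Lemma \ref{lemshape}. If $\alpha\ne\beta$,
a third, mixed edge cannot form a triangle with them, by \eqref{eqcirc}.

For (iii), write the class of the large edge as in Lemma \ref{lemshape}. By
(i), another edge carrying the triple $\{i,j,m\}$ would have the differences
$e_i-e_j$ and $e_i-e_m$, and $h=y-x$ would contradict (ii).

Let $\{i,j\}$ be a square and $e_i-e_m$ a difference, $m\ne j$. Applying (ii)
with both signs of $e_j$, we get $h_i=-h_m$. This proves the first part of
(iv). It shows too that if a square meets a triple, then $h\in T$ is determined
up to sign on that triple, whence the second part. If $\{i,m\}$ is also a
square, there is no vector $h$ as in (ii) at all. So all the squares are
pairwise disjoint if $t\ge1$, and so are in any case those not carried by a
given mixed edge. This proves (v).
\end{proof}

The last lemma of the section rests on the identity
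\begin{equation}\label{eqpar}
\|x\|^2+\|x+e_i+e_j\|^2-\|x+e_i\|^2-\|x+e_j\|^2=2\,e_i\cdot e_j.
\end{equation}

\begin{lemma}\label{lemeucl}
{\rm(i)} If a fibre contains $x$, $x+e_i$, $x+e_j$ but not $x+e_i+e_j$, then no
two vectors of $T$ differ by $e_i+e_j$.

{\rm(ii)} If $\ell\ge5$ and $\{i,j\}$ is a square, then every face with
directions $\{i,j\}$ contains at most two vectors of $T$.
\end{lemma}

\begin{proof}
(i) By \eqref{eqpar}, $e_i\cdot e_j>0$. If $h$ and $h+e_i+e_j$ were in $T$, one
of $h+e_i$, $h+e_j$ would have norm less than $1$.

(ii) Here $e_i\cdot e_j=0$, so a face with three vectors in $T$ is contained in
$T$. Let $p$ be its barycentre and $p'$ that of the class with support
$\{i,j\}$. Both have norm $\frac12$. The vectors $p\pm p'$ lie in $L\sm F$ and
their norms add to $2$, so they are minimal. Then $e_i,e_j,p+p',p-p'$ are
independent and have their sum in $2L$, whence $\ell=4$.
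\end{proof}

\section{Lattices of length at least six}

In this section and the next we prove the following theorem.

\begin{theorem}\label{thlong}
Let $L$ be generated by its minimal vectors and have length $\ell\ge5$. Then
$s\le\frac{n(n+1)}2$, and equality implies $\ell=5$ and $n\le7$.
\end{theorem}

We begin with two reductions, valid for all $\ell\ge5$.

\begin{lemma}
If $t=0$ and $\cM=\emptyset$, then $s<\frac{n(n+1)}2$.
\end{lemma}

\begin{proof}
We have $\eta\le0$ by \eqref{eqf}, and $q\le\binom\ell2$ by Lemma
\ref{lemlink}(i). If $s\ge\frac{n(n+1)}2$, then \eqref{eqs} and \eqref{eqf}
give $\mu=0$, $|\cG_1|=k$ and $q\ge10$. A pure edge has at most one square, so
$k\ge4$. By Lemma \ref{lemcirc}(iii), $\cG_1$ is a star with $k$ edges. Any
other edge forms a triangle with two of them, and this triangle has an integral
gain. As all edges are pure, $S$ lies in the lattice generated by the $e_i$ and
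one vector above each edge of $\cG_1$. This lattice has index $2$ in $L$, a
contradiction.
\end{proof}

From now on we suppose that $t\ge1$ or $\cM\ne\emptyset$. Proposition
\ref{propT} and Lemma \ref{lemlink}(v) give
\begin{equation}\label{eqtq}
t+q\le\binom\ell2-3\qquad\text{if }t=0\text{ or }\ell\ge7.
\end{equation}

\begin{lemma}
If two distinct triples intersect, then $s<\frac{n(n+1)}2$.
\end{lemma}

\begin{proof}
By \eqref{eqs} it suffices to show that $\eta\le2$ and
$t+q\le\binom\ell2-3$. Choose the triples with two common indices if possible,
and let $\alpha_1,\alpha_2$ be edges carrying them. Let $h$ be a vector of $T$
or a half-integral difference of another edge. By Lemma \ref{lemlink}(i), (ii),
after permuting and negating the $e_i$ we are in one of two cases.

(a) The triples are $\{1,2,3\}$ and $\{1,2,4\}$, and all the $e_i-e_j$ with
$i,j$ in one of them are differences. Then \emph{exactly two of
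$h_1,\dots,h_4$ are positive}.

(b) The triples are $\{1,2,3\}$ and $\{1,4,5\}$, the $e_1-e_j$, $2\le j\le5$,
are differences, and no support has more than three elements. Then \emph{at
most one of $h_2,\dots,h_5$ equals $h_1$}.

Suppose that $\alpha\ne\alpha_1,\alpha_2$ is large, and let $h$ be the
difference of centres of its two classes. It remains a difference if we negate
one coordinate in $J_\alpha$, or two coordinates in distinct supports. This is
impossible in case (a). In case (b) it forces $1\notin J_\alpha$, hence
$2,3,4,5\in J_\alpha$, hence $h_2=\dots=h_5=-h_1$. These four indices must then
lie in one support, which is excluded. So there are at most two large edges,
and $\eta\le2$.

By \eqref{eqtq} we may now assume $t\ge1$ and $\ell\le6$. Let $\ell=5$. Then
$t\le6$ in both cases, and $q\le2$. If $q=2$, a square meets a triple and
$t\le4$. Thus $t+q\le7$.

Let $\ell=6$, so that $q\le3$. In case (a), deleting the index $4$ is injective
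on $T$, and the image misses a sign pattern on $\{1,2,3\}$. So $t\le9$ by
Proposition \ref{propT}(ii). In case (b) there are ten possible pairs $\pm h$.
They contain Hadamard quadruples on $\{2,3,4,5\}$ with arbitrary sixth
coordinates, so $t\le9$ by (H). Thus $t+q\le12$.
\end{proof}

From now on we also suppose that \emph{distinct triples are disjoint}. In
particular supports have at most three elements.

\begin{prop}
If $\ell\ge6$, then $s<\frac{n(n+1)}2$.
\end{prop}

\begin{proof}
A large edge can exist only if $\ell\le7$. It then carries a triple, which no
other edge carries. Hence $\eta\le2$, and $\eta$ is at most the number of
triples. By \eqref{eqs} and \eqref{eqtq} we may assume $\ell=6$ and $t\ge1$,
and we must show that $t+q+\eta\le14$.

If a square meets a triple, then $t+q+\eta\le8+3+2$. Otherwise the squares and
the triples are pairwise disjoint subsets of $\{1,\dots,6\}$. So $q+\eta\le3$,
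with equality only if the squares cover all the indices. In that case $t\le11$
by Proposition \ref{propT}(iii) and Lemma \ref{lemeucl}(ii). Since $t\le12$ in
all cases, we are done.
\end{proof}

\section{Lattices of length five}

Here $\ell=5$, and we keep the two assumptions of Section 5. Thus there is at
most one triple, and $q\le4$ if $t=0$.

\begin{lemma}\label{lemtq5}
If $t\ge7$, no square meets another link. If $t=10$, distinct links are
disjoint. We have $t+q\le10$, and $t+q\le9$ if there is a triple.
\end{lemma}

\begin{proof}
If a square meets another link $\{i,m\}$, then $h_ih_m$ is constant on $T$, so
deleting the index $m$ is injective. Any seven of the eight pairs in
$\{\pm\frac12\}^4$ contain a Hadamard quadruple, and the indices $i,m$ would
contradict (H). So $t\le6$. The second assertion follows from Proposition
\ref{propT}(ii) and Lemma \ref{lemlink}(ii). In particular $t\le9$ if there is
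a triple. This proves the last assertion when $q=0$. If $q\ge1$ and $t\ge1$,
then $q\le2$, and $t\le8$ by Lemma \ref{lemeucl}(ii). Finally, if $q=2$ and
there is a triple, a square meets it and $t\le4$.
\end{proof}

\begin{prop}\label{propeta}
We have $\eta\le1$, and if $\eta=1$ then $t+q\le9$.
\end{prop}

\begin{proof}
We group the terms of \eqref{eqeta}. In a component of $\cM$ with $r\ge3$ edges
the sets $J_\alpha$ are pairwise disjoint, by Lemma \ref{lemweight}. Its
contribution is thus at most $r-\frac52(r-1)<0$.

Let $\alpha$ be isolated in $\cM$, with $c(\alpha)>0$. It is large. Either
$z(\alpha)=0$ and $c(\alpha)=1$, or $J_\alpha$ omits one index $m$,
$c(\alpha)=\frac12$ and $\alpha$ lies on a circuit of $\cN_m$. In the second
case this circuit contains a pure edge $g$, and $w_m(g)=1$. So it is a triangle
$\{\alpha,\beta,g\}$, where $\beta$ is mixed and $m\notin J_\beta$.

We claim that \emph{$\alpha$ and $\beta$ are isolated in $\cN_j$ for all
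$j\ne m$}. Since $w_j(\alpha)=1$, a circuit of $\cN_j$ through $\alpha$ would
lie in $\cM$; this proves the claim for $\alpha$. If $\beta$ lies on a circuit
$C$ of $\cN_j$, then $\alpha$ is not in the span of $C$, so
$C'=(C\sm\{\beta\})\cup\{\alpha,g\}$ is a circuit. From $w_j(C')\le2$ we see
that $C\sm\{\beta\}$ consists of two mixed edges. Then $w_m(C')\ge\frac52$, a
contradiction.

Thus $\beta$ is isolated in $\cM$. Each of $\alpha,\beta$ determines $m$, then
$g$ (Lemma \ref{lemweight}), then the other one. So distinct pairs
$\{\alpha,\beta\}$ are disjoint. As $y(\beta)=z(\beta)-1$, we have
$$c(\alpha)+c(\beta)=2-z(\beta)-o(\beta).$$
This equals $1$ if $\beta$ is large, and is at most $0$ otherwise. In the first
case we call $\alpha,\beta$ \emph{twins}. We have shown that $\eta$ is at most
the number of large edges with $z=0$ plus the number of pairs of twins.

A large edge with $z=0$ has supports of sizes $3$ and $2$, so there is at most
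one, by Lemma \ref{lemlink}(iii). Let $\alpha,\beta$ be twins, and let
$i\ne m$. In the triangle $\{\alpha,\beta,g\}$, consider the gains formed with
the classes of $\alpha$ and $\beta$ whose supports contain $i$. They are
integral. Their $i$-th coordinate takes the values $\pm1$ and does not depend
on the term in $P_g$. Their $m$-th coordinate depends only on this term, and is
not constant. Hence, up to sign, \emph{there are gains with
$(v_i,v_m)=(1,1)$ and with $(v_i,v_m)=(-1,1)$}.

A large edge with $z=0$ has a difference $e_i\pm e_m$ for some $i$. A second
pair of twins has, by the above, a gain with $|v_i|=|v_m|=1$ for some $i$.
Either one would give a minor $2$; Lemma \ref{lemminor} applies because twins
are isolated in $\cM$. Therefore $\eta\le1$.

Suppose $\eta=1$. If there is a triple, Lemma \ref{lemtq5} applies. Otherwise
there are twins. By Lemmas \ref{lemcirc}(i) and \ref{lemlink}(i) we may assume
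that both have the supports $\{1,2\}$, $\{3,4\}$ and the difference $e_1-e_2$.
A square is distinct from these two links and meets one of them, so $q\ge1$
implies $t\le6$ and $t+q\le8$.

It remains to exclude $t=10$. The classes with support $\{1,2\}$ provide two
gains $v$ and $v+2(e_1-e_2)$ with $v_5=\pm1$, whence $v_1=-1$ and $v_2=1$. By
Lemma \ref{lemshape}, $v_3$ lies midway between its extreme values $\pm1$, so
$v_3=0$. If $t=10$, then $T$ contains a Hadamard quadruple on $\{1,2,3,5\}$.
Its vectors show all four patterns, up to sign, on $\{1,2,5\}$, so one of them,
$h$, has $|h_1v_1+h_2v_2+h_5v_5|=\frac32$. Replacing $h$ by $v$ in the
orthogonal matrix, we get a minor $\frac32$.
\end{proof}

Thus $t+q+\eta\le10$, and \eqref{eqs} gives $s\le\frac{n(n+1)}2-\mu$. The next
proposition completes the proof of Theorem \ref{thlong}.

\begin{prop}
If $\mu=0$ and $k\ge3$, then $t+q+\eta\le9$.
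\end{prop}

\begin{proof}
Suppose $t+q+\eta=10$. Then $\eta\ge0$ and $t+q\ge9$, so $t\ge7$ and no square
meets another link. By \eqref{eqf},
\begin{equation}\label{eq5k}
|\cG_1|+\dots+|\cG_5|+|\cM|\ge5k.
\end{equation}

{\sl Step 1: $\cM$ is a star with at least two edges.} Lemma \ref{lemweight}
gives $|\cM|\le2k$, so some $\cG_i$ has at least two edges. By Lemma
\ref{lemcirc}(iii), $|\cM|\le k$. Then by \eqref{eq5k} some $\cG_i$ has at
least three edges, and $\cM$ is contained in a star.

If $\cM=\emptyset$, then $\eta=0$ and all the $\cG_i$ are stars with $k$ edges.
Any two of them share an edge, so every pair of indices is a link. Then $q=0$
and $t\le9$ by Lemma \ref{lemtq5}, a contradiction. If $\cM=\{[01]\}$, at least
four of the $\cG_i$ are stars with $k$ edges. They contain $[01]$, so they have
two edges on the triangle $[012]$. By Lemma \ref{lemcirc}(ii) a support of
$[01]$ has at least four elements, which is excluded.

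\smallskip
{\sl Step 2: if $0$ is the common vertex of $\cM$, then $f(\alpha)=0$ for the
edges $\alpha$ which avoid $0$.} By Lemma \ref{lemcirc}(iii), every $\cG_i$
with at least two edges lies in the star at $0$. So we have to exclude, say,
$\cG_5=\{[12]\}$. In that case \eqref{eq5k} shows that $\cG_1,\dots,\cG_4$ and
$\cM$ are all equal to the whole star at $0$, except that one of them may miss
one edge. This one is not $\cM$, for a pure edge would have a support of size
$4$. We may thus assume that $\cM$ and $\cG_1$ are the whole star.

For $i=1,5$, extend the $i$-th coordinate to a linear form $\varphi_i$ on $E$
whose extreme values on each fibre $P_{[0a]}$ are opposite. This is possible
because the $[0a]$ form a basis of $\bar L$. On a circuit with $w_i=2$, the
midpoints of the ranges of $\varphi_i$ on the fibres add to $0$. The triangles
$[0ab]$ thus show that $\varphi_1$ vanishes above $[12]$, $[23]$ and $[13]$.
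The triangle $[012]$ shows that $\varphi_5$ takes the values $\pm\frac12$ above
$[12]$. The quadrilaterals $[0123]$ and $[0213]$ then show that it vanishes
above $[23]$ and $[13]$. So the triangle $[123]$ has a gain with $v_1=0$ and
$v_5=\frac12$, and no such vector lies in $\Lambda$.

\smallskip
{\sl Step 3: the fibres of the star.} We now have $\sum_af([0a])=5k+\eta$. An
edge which carries no triple has $f\le5$, with equality only if it is large
with two supports of size $2$; call it then \emph{ordinary}. If there is no
triple, all the $[0a]$ are ordinary and $\eta=0$. If there is a triple, then
$\eta=1$ by Lemma \ref{lemtq5}, so one edge, say $[01]$, has $f=6$. It is large
with supports of sizes $3$ and $2$, and the other $[0a]$ are ordinary by Lemma
\ref{lemlink}(iii).

In both cases $[02]$ and $[03]$ are ordinary. A square would meet a link of
each, and it could not be carried by both. So $q=0$. Hence either there is no
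triple and $t=10$, or there is one and $t=9$.

By Lemma \ref{lemtq5} in the first case and Lemma \ref{lemcirc}(i) in the
second, we can number the indices so that $[02]$ carries $\{1,2\}$, $[03]$
carries $\{3,4\}$, and the supports of $[01]$ are $\{3,4\}$ and
$A=\{1,2\}$ (first case) or $A=\{1,2,5\}$ (second case). After negating some
$e_i$,
$$P_{[01]}=x+\big(\{0\}\cup\{e_i\mid i\in A\}\cup\{e,\,e-e_3,\,e-e_4\}\big).$$
By Lemma \ref{lemlink}(i), $e_1-e_2$ is a difference of $[02]$ and $e_3-e_4$ is
one of $[03]$. In the second case $e\notin T$, by Lemma \ref{lemlink}(ii). The
last step will therefore contradict both cases.

\smallskip
{\sl Step 4: $T$ has at most eight pairs other than $\pm e$.} We choose in each
pair the vector $h$ with $h_5=\frac12$, and put
$$p(h)=(h_1+h_2,\,h_3+h_4)\in\{-1,0,1\}^2.$$
Let $d$ be one of the differences $e$, $e-e_1$, $e-e_3$ of $[01]$, so that
$p(d)$ is $(1,1)$, $(0,1)$ or $(1,0)$. Lemma \ref{lemminor}, applied to
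$e_1-e_2$, $e_3-e_4$, $d$ and $h,h'\in T$, gives
$$\big|\det\big(p(d),p(h)\big)\big|\le1,\qquad
\big|\det\big(p(h)-p(d),\,p(h')-p(d)\big)\big|\le2.$$
The first inequality excludes $p(h)=\pm(1,-1)$. The value $(1,1)$ corresponds
to $e$, the value $(-1,-1)$ occurs at most once, and $(0,0)$ at most four
times. By Lemma \ref{lemeucl}(i), the values $(\pm1,0)$ occur at most twice in
all, and so do the values $(0,\pm1)$. This gives the bound $8$ if $(-1,-1)$
does not occur. If it occurs, the second inequality excludes $(1,0)$ and
$(0,1)$: take $p(d)=(0,1)$ and $(1,0)$ respectively. With $d=e$ it shows also
that $(-1,0)$ and $(0,-1)$ do not both occur. This leaves at most $1+4+2$
pairs.
\end{proof}

\section{Lattices of length four}

\begin{theorem}\label{thfour}
If $\ell=4$, then $s\le\frac{n(n-1)}2+\max(10,n-1)$. If moreover $n\ge6$, then
$L$ is not perfect.
\end{theorem}

Here $\Lambda$ is similar to $\D_4$, and we call \emph{roots} its minimal
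vectors. Their twelve pairs form three orthonormal frames, and roots of
distinct frames have scalar product $\pm\frac12$. Any frame can serve as
$(e_i)$. So we have twelve weights $w_r$, one for each pair of roots. Let $W$
be their sum. By \eqref{eqcirc} and Lemma \ref{lemweight},
\begin{equation}\label{eqW}
W(C)\le24\quad\text{and}\quad W(\cN)\le12\rk\cN
\end{equation}
for every circuit $C$ and every set $\cN$ of edges.

A fibre is the set of shortest vectors in a coset of $\Lambda$. It is thus a
translate of the vertex set of a Delaunay cell of $\Lambda$, of some dimension.
The $4$-dimensional cells are regular cross-polytopes whose sides are roots
(\cite{CS2}, Chapters 4 and 21). So a fibre of dimension $d\le3$ is a regular
simplex, and a fibre of dimension $4$ has eight points. Let $\cN$ be the set of
edges with $d\ge1$, and let $a_d$ be the number of edges with a fibre of
dimension $d$. We have
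$$W=5,\ \tfrac{15}2,\ 9,\ 12\qquad\text{for}\qquad d=1,\ 2,\ 3,\ 4.$$
This is clear for $d=1$. For $d=2,3$ the sides meet all three frames, so
$w_r=1$ if $r$ is a side and $w_r=\frac12$ otherwise. For $d=4$, Lemma
\ref{lemshape} shows that in any frame the edge has two squares, so that all
$w_r$ equal $1$.

\begin{lemma}
If $a_4=0$, then $a_1+2a_2+3a_3\le\frac{84}{23}k$.
\end{lemma}

\begin{proof}
Write $a_3=a+b$, where $a$ counts the edges with $d=3$ isolated in $\cN$. By
\eqref{eqW},
$$5a_1+\tfrac{15}2a_2+9b\le12(k-a).$$
Also by \eqref{eqW}, a circuit of $\cN$ has at most two edges with $d=3$, and
if it has two, it is a triangle whose third edge has $d=1$. So the edges with
$d=3$ can be completed to a basis of $\cN$. Each of the $b$ non-isolated ones
lies on the fundamental circuit of some edge outside this basis. Hence
$b\le2a_1+a_2$. Adding these two inequalities with coefficients $7$ and $6$,
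we get $23(a_1+2a_2+3b)\le84(k-a)$, and the lemma follows.
\end{proof}

\begin{lemma}
If $a_4\ge1$, then $a_4=1$ and $a_1+2a_2+3a_3\le3(k-1)$.
\end{lemma}

\begin{proof}
Let $\alpha_0$ have $d=4$, with squares $\{1,2\}$ and $\{3,4\}$. Let $v$ be a
difference of another edge, or a gain of a circuit whose span does not contain
$\alpha_0$. Then \emph{$v$ is zero or a root}. Otherwise $v$ is integral with
at least two coordinates $\pm1$. If two of them form a square we get a minor
$2$. If not, we may assume $v=e_1-e_3$, and $v$, $e_1-e_2$, $e$ give a minor
$\frac32$. In particular $a_4=1$.

We claim that no circuit $C$ of $\cN$ contains an edge with $d=3$, or has
$d\ge2$ on all its edges. Suppose first that the span of such a circuit
contains $\alpha_0$. Then $C\cup\{\alpha_0\}$ has a single component, so it
contains a circuit through $\alpha_0$ with $W\ge12+9+5$ or $W\ge12+15$. This
contradicts \eqref{eqW}. So all gains of $C$ are zero or roots, and each of the
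twelve linear forms $v\mapsto v_i\pm v_j$ $(i<j)$ takes on them only the values
$0,\pm1$. Therefore each form is non-constant on at most two fibres of $C$.

Up to sign, these forms are the minimal vectors of the dual of $\Lambda$, so
they do not depend on the frame. Three of them vanish on two non-orthogonal
roots such as $e_1$ and $e$, and at most one is constant on a fibre with $d=3$.
At least two are non-zero on both of two given roots, as one checks by taking
the first root equal to $e_1$. In either case some form is non-constant on
three fibres of $C$, which proves the claim.

Put $\rho=k-1-a_3$. The claim gives $a_2\le\rho$ and, with \eqref{eqW},
$5a_1+\frac{15}2a_2\le12\rho$. Hence
$a_1+2a_2\le\frac{12}5\rho+\frac12\rho\le3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfour}]
We have $\frac{84}{23}k<3k+5$ for $k\le7$, and $\frac{84}{23}k<4k-2$ for
$k\ge6$. The two lemmas therefore give
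$$\sum_\alpha(|P_\alpha|-1)=a_1+2a_2+3a_3+7a_4\le\max(3k+4,4k-3).$$
Adding $12+\binom{k+1}2=\binom n2-3k+6$, we obtain the bound for $s$.

If $L$ is perfect, the $x\otimes x$, $x\in S$, span $\Sym^2E/\Sym^2F$, which has
dimension $\binom{k+1}2+4k$. On a coset of $F$, the map $x\mapsto x\otimes x$
is affine modulo $\Sym^2F$. So a fibre of dimension $d$ contributes at most
$d+1$ to the rank, and we need $\sum d\,a_d\ge4k$. By the lemmas this sum is at
most $\max(\frac{84}{23}k,3k+1)$, which is less than $4k$ when $k\ge2$.
\end{proof}

\section{Kissing number and perfection, arbitrary length}

\subsection{The upper bounds}
Theorems \ref{thlong} and \ref{thfour} give the inequalities of Theorem
\ref{thkiss}, since $\frac{n(n+1)}2\le\frac{n(n-1)}2+10$ for $n\le7$. If
$\ell=n$, then $s=n+t$, and Proposition \ref{propT} gives the upper bounds of
Theorem \ref{thlin}.

\begin{proof}[Proof of Theorem \ref{thperf}]
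Let $L$ be perfect, of maximal index $2$ and dimension $n\ge8$. Then
$s\ge\frac{n(n+1)}2$. By Theorems \ref{thlong} and \ref{thfour}, the minimal
vectors generate a proper sublattice $L'$. It has index $2$, and any $n$
independent minimal vectors form a basis of it. By the theorem of Korkine and
Zolotareff we may assume $L'=\A_n$, so that $L=\A_n\cup(\A_n+\frac v2)$ with
$v\in\A_n\subset\Z^{n+1}$. The class of $v$ modulo $2\A_n$ is determined by its
set of odd coordinates, which has even size $2m\le n+1$. So we may take for $v$
a sum of $m$ orthogonal roots, and the least norm in $\A_n+\frac v2$ is
$\frac m2$. The minimal vectors of $L$ are exactly the roots if and only if
$m\ge5$. In that case $L$ is indeed perfect and of maximal index $2$.
\end{proof}

\subsection{Extremal lattices}
Let $(\va_u)$ denote the canonical basis. We view the roots $\va_u\pm\va_v$ of
$\D_n$ as edges of a signed graph, and call a cycle \emph{odd} if it contains
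an odd number of roots $\va_u+\va_v$; two parallel edges form an odd cycle. It
is well known (see \cite{Z}) that $n$ roots are independent if and only if each
connected component of their graph contains exactly one cycle, and this cycle
is odd. If there are $c$ components, they generate a sublattice of index
$2^{c-1}$ in $\D_n$.

\medskip
{\sl The value $s=\frac{n(n-1)}2+10$, $n\ge5$.} Endow $\D_n$ with the form
$$\sum_ux_u^2+\delta\Big(\sum_ux_u\Big)\Big(\sum_{u>5}x_u\Big),$$
where $\delta>0$ is small. Up to sign, the minimal vectors are all the
$\va_u-\va_v$ and the ten $\va_u+\va_v$ with $u<v\le5$. They generate $\D_n$.
An odd cycle has at least two vertices in $\{1,\dots,5\}$, so the largest value
of $c$ is $2$, and the maximal index is $2$.

[{\small Hence the condition $n\ge11$ in Theorem \ref{thkiss} cannot be
weakened.}]

\medskip
{\sl The value $s=\frac{n(n+1)}2-1$, $n\ge5$.} Endow $\Z^{n+1}$ with the form
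$\sum x_u^2-x_1x_2-x_3x_4$. It is the orthogonal sum of two hexagonal lattices
and of copies of $\Z$, none of which represents $2$. Its vectors of norm $1$
are $\pm\va_u$, $\pm(\va_1+\va_2)$ and $\pm(\va_3+\va_4)$. So the sublattice
$\sum x_u=0$ has minimum $2$. Up to sign, its minimal vectors are
$w=\va_1+\va_2-\va_3-\va_4$ and the $\va_u-\va_v$ with
$\{u,v\}\ne\{1,2\},\{3,4\}$. Any $n$ independent vectors $\va_u-\va_v$ form a
basis. Any $n-1$ independent ones form a forest with two components, and
together with $w$ they give as index the absolute value of the sum of the
coordinates of $w$ on one component. This is at most $2$, with equality for the
component $\{1,2,5\}$. The proof of Theorem \ref{thkiss} is complete.

\medskip
{\sl The value $s=18$, $\ell=n=6$.} Take
$$L=\{(x,y,z)\in\D_3^3\mid x+y+z=0\}\simeq\A_2\otimes\A_3.$$
Its minimal vectors are the $(0,r,-r)$, $(-r,0,r)$, $(r,-r,0)$, where $r$ is a
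root. So $s=18$, and $L$ is the quotient of the direct sum of these three
copies of $\D_3$ by the diagonal. Six independent minimal vectors span
sublattices $M_1,M_2,M_3$ of the three copies, and these are primitive because
$\D_3\simeq\A_3$. The index is the order of the cokernel of
$\D_3\to\bigoplus\D_3/M_j$.

If $M_1$, say, has rank $3$, this cokernel is $\D_3/(M_2+M_3)=0$. Otherwise all
the $M_j$ have rank $2$. The index is then that of the sublattice of $\D_3^*$
generated by their primitive normals, which are of the form $\va_u$ or
$\frac12(\pm1,\pm1,\pm1)$. It equals $2$ for $\va_1,\va_2,\va_3$, and $1$ in
the other cases. When it equals $2$, each copy contains two orthogonal roots,
whose sum is congruent to $2\va_1$ modulo $2\D_3$. So the sum of all six
vectors lies in $2L$. As the index is $2$, no other non-empty subset of them
has its sum in $2L$. Hence $\ell=6$.

\medskip
{\sl The value $s=3n-1$, $\ell=n\ge7$.} Let $\Gamma$ be the graph formed by the
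cycle $(1,2,\dots,n-2)$ and a vertex $n-1$ joined to $1$, $2$ and $3$. Put
$\sigma_{uv}=-1$ for the edge $\{1,n-2\}$, and $\sigma_{uv}=1$ for the $n$
other edges. On $\Z^{n-1}$ consider the form
$$\Phi(x)=3\sum_vx_v^2+2\sum_{uv\in\Gamma}\sigma_{uv}x_ux_v
=\sum_{v\in V}(3-\deg_Vv)\,x_v^2+\sum_{uv\subset V}(x_u+\sigma_{uv}x_v)^2,$$
where $V$ is the subgraph induced on $\{v\mid x_v\ne0\}$. It is additive over
the components of $V$, so let $V$ be connected. If $V$ contains a triangle, its
three edges contribute at least $4$ and the sum over the vertices at least $1$.
Otherwise $V$ is a path or a cycle of length $n-2$, and the sum over the
vertices is at least $|V|+2$ or $n-2\ge5$ respectively. So the only non-zero
vectors with $\Phi\le4$ are the $\pm\va_v$, with $\Phi=3$, and the
$\pm(\va_u-\sigma_{uv}\va_v)$, $uv\in\Gamma$, with $\Phi=4$.

Now endow $\D_n$, with coordinates $x_0,\dots,x_{n-1}$, with the form
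$$x_0^2+\Phi(x)+\delta\Big(x_0^2-\sum_{v\ge1}x_v^2
-2\sum_{uv\in\Gamma}\sigma_{uv}x_ux_v\Big).$$
For $\delta=0$ its minimal vectors are, up to sign, $2\va_0$ and
$$\va_0\pm\va_v\quad(1\le v\le n-1),\qquad
\va_u-\sigma_{uv}\va_v\quad(uv\in\Gamma).$$
The term in $\delta$ is positive on $2\va_0$ and vanishes on the others. So for
small $\delta>0$ we have $s=2(n-1)+(n+1)=3n-1$.

An odd cycle which avoids $0$ contains the edge $\{1,n-2\}$, hence all vertices
of $\Gamma$ except possibly one of $2$, $n-1$. Thus $c\le2$. The value $c=2$ is
attained, and only by the union of a cycle of length $n-2$ and a pair
$\va_0\pm\va_v$. The sum of the roots of an odd cycle is congruent to $2\va_0$
modulo $2\D_n$, so the sum of all these $n$ roots lies in $2\D_n$. As before,
the lattice has maximal index $2$ and length $n$. Theorem \ref{thlin} is now
proved.

\end{document}
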